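\documentclass[12pt, a4paper]{article}
\usepackage{amsmath, amsthm, amsfonts, amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\cstar}{\C^\times}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\ft}{\mathfrak t}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{note}{Note}[section]

\title{Bundle gerbes: a finite-dimensional classifying theory.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a holomorphic family of one-dimensional Lie groups,
parametrised by the complex plane, which is universal for bundle gerbes.
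Every bundle gerbe on every manifold is stably isomorphic to a lifting
bundle gerbe for this family, and the principal bundle involved is unique
up to concordance. We also show that every connected countable homotopy
type is the classifying space of a two-dimensional \'etale Lie groupoid,
and that higher gerbes of every degree have a universal example on a Lie
groupoid whose dimension does not depend on the degree.

\noindent AMS Classification scheme numbers: 55R65, 55R35, 58H05
\end{abstract}

\section{Introduction}
Bundle gerbes were introduced by Murray \cite{Mur} to do for $H^3(M,\Z)$
what line bundles do for $H^2(M,\Z)$. Murray and Stevenson \cite{MurSte}
proved that the Dixmier-Douady class classifies them up to stable
isomorphism. They deduced that every bundle gerbe is stably isomorphic to
a lifting bundle gerbe for one fixed central extension, that of Gajer's
group $B\cstar$ \cite{Gaj}.

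Here the analogy with line bundles has seemed to break down. The
structure group of a line bundle is one-dimensional, whereas $B\cstar$ is
not a manifold, and the usual substitute, the projective unitary group of
a Hilbert space, is infinite-dimensional. No finite-dimensional Lie group
will do. Over a simply connected manifold, a bundle gerbe built on a
finite-dimensional fibre bundle with connected fibres has torsion class
\cite{MurSte2}, and Roberts \cite{Rob} showed that the same is true of
the lifting bundle gerbes of every finite-dimensional Lie group.
Individual gerbes have finite-dimensional models, obtained from open
covers or from special geometry as in \cite{Mei}, but the model changes
with the gerbe.

We show that the obstruction disappears once the structure group is
allowed to depend on one complex parameter. We write down a bundle $G$ of
countable groups over $\C$, locally trivial except at the origin, and a
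holomorphic central extension $\hat G$ of $G$ by $\cstar$. Thus $G$ is a
Riemann surface and $\hat G$ is a complex surface. Theorem \ref{th:main}
says that, for every manifold $M$, taking the lifting bundle gerbe is a
bijection from concordance classes of principal $G$ bundles on $M$ to
stable isomorphism classes of bundle gerbes on $M$. The method goes
further. Every connected countable homotopy type is the classifying
space of such a bundle of groups (Theorem \ref{th:all}), and each of
Gajer's higher groups $B^p\cstar$ can be replaced by a Lie groupoid of
dimension thirteen carrying a universal smooth $p$-gerbe (Theorem
\ref{th:higher}).

The closest earlier work is the theorem of Kan and Thurston
\cite{KanThu}, that every connected space has the homology of a discrete
group, with its refinements \cite{BDH, Lea}. Variants realise all
homotopy types by monoids \cite{McD} and by quotients of proper actions
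\cite{LeaNuc}. The homology of any countable connected complex is
realised by minimal topological \'etale groupoids in \cite{KTG}, and
Calegari \cite{Cal} realises orientable three-manifolds by groupoids of
germs. Our bundles of groups are smooth versions of non-developable
complexes of groups \cite{BriHae}. For gerbes it is not enough to realise
a homotopy type. A central extension of a discrete group by $\cstar$
always has vanishing real Dixmier-Douady class, so a discrete group with
the homology of $K(\Z,3)$ carries no universal gerbe. The point of our
constructions is that the fundamental class is represented by a smooth
cocycle.

\section{Bundle gerbes and Lie groupoids}
All manifolds, including the spaces of arrows of Lie groupoids, are
finite-dimensional, Hausdorff and second countable. The dimension of a
Lie groupoid means that of its arrows. We write $e(w)=\exp(2\pi i w)$ and
let $\mu=e(\Q)$ be the discrete group of roots of unity. The Bockstein
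homomorphism of $\Z\to\Q\to\mu$ is denoted by $\beta$.

A space or a discrete group is {\em acyclic} if it has the integral
homology of a point, and {\em rationally acyclic} if it has the rational
homology of a point. A map is a {\em mod $p$ equivalence} if it is an
isomorphism on homology with coefficients in $\F_p$ for every prime $p$,
and a {\em rational equivalence} if it is an isomorphism on rational
homology. A map of simply connected spaces with both properties is a weak
homotopy equivalence. Recall that $K(\mu,n-1)$ is rationally acyclic and
that
\begin{equation}
\label{eq:bock}
\beta\colon K(\mu,n-1)\to K(\Z,n)
\end{equation}
is a mod $p$ equivalence for $n\geq2$, its fibre being $K(\Q,n-1)$.

\subsection{Lifting bundle gerbes}
A bundle gerbe $(P,Y)$ on $M$ consists of a surjective submersion
$Y\to M$ and a $\cstar$ bundle $P$ on the fibre product $Y^{[2]}$ with an
associative multiplication. In other words $P$ is a central extension of
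the Lie groupoid $Y^{[2]}$. By \cite{MurSte}, the Dixmier-Douady class
$d(P)$ identifies the set of stable isomorphism classes with $H^3(M,\Z)$.

Let $\cK$ be a Lie groupoid with objects $\cK_0$. A {\em principal $\cK$
bundle} on $M$ is a surjective submersion $Y\to M$, with a map
$Y\to\cK_0$ and a right action of $\cK$, such that
$Y\times_{\cK_0}\cK\to Y^{[2]}$ is a diffeomorphism. The equation
$y_1s(y_1,y_2)=y_2$ then defines a smooth functor $s\colon Y^{[2]}\to\cK$.
Two principal bundles are {\em concordant} if they are isomorphic to the
restrictions to $M\times\{0\}$ and $M\times\{1\}$ of a principal bundle
on $M\times\R$.

\begin{definition}
Let $\hat\cK\to\cK$ be a central extension of Lie groupoids by $\cstar$.
The {\em lifting bundle gerbe} of a principal $\cK$ bundle $Y$ is
$(s^{-1}\hat\cK,Y)$.
\end{definition}

When $\cK$ is a group this is the construction of \cite{Mur}.

Let $B\cK$ be the fat realisation of the nerve of $\cK$. Since
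$BY^{[2]}\to M$ is a weak equivalence, $s$ determines a homotopy class of
maps $f_Y\colon M\to B\cK$. We need the following standard result, which
goes back to Haefliger \cite{Hae}; see \cite{BBP, FPT} for the smooth
setting.

\begin{theorem}[\cite{Hae, BBP}]
\label{th:hae}
The assignment $Y\mapsto f_Y$ is a bijection from concordance classes of
principal $\cK$ bundles on $M$ to homotopy classes of maps $M\to B\cK$.
\end{theorem}

Write $H^*(\cK,-)$ for the sheaf cohomology of the nerve. With constant
coefficients it is the cohomology of $B\cK$. An underline denotes a sheaf
of smooth functions, and the exponential sequence gives an exact sequence
\begin{equation}
\label{eq:exp}
H^{n-1}(\cK,\underline{\cstar})\to H^n(B\cK,\Z)\to H^n(\cK,\underline{\C}).
\end{equation}
A central extension $\hat\cK$ has a class in
$H^2(\cK,\underline{\cstar})$ and hence a class
$d(\hat\cK)\in H^3(B\cK,\Z)$; see \cite{BehXu}. This class is natural, so
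\begin{equation}
\label{eq:natural}
d(s^{-1}\hat\cK)=f_Y^*\,d(\hat\cK).
\end{equation}
If $\hat\cK$ is induced from a central extension by $\mu$, with class
$v\in H^2(B\cK,\mu)$, then $d(\hat\cK)=\beta v$.

\subsection{Gluing groupoids}
All our groupoids are made by one operation. Let $\cA$ be a Lie groupoid
and $U$ an invariant open set of objects, with complement $Z$. Let $\cB$
be a Lie groupoid with objects $U$, and let $j\colon\cA|_U\to\cB$ be a
functor which is the identity on objects and a local diffeomorphism on
arrows. Let $\cK$ be the quotient of the disjoint union of $\cA$ and
$\cB$ in which each $a\in\cA|_U$ is identified with $j(a)$. It is a
groupoid which equals $\cB$ over $U$ and $\cA$ over $Z$. Consider the
condition
\begin{itemize}
\item[$(*)$] if $a_i$ and $a_i'$ are sequences in $\cA|_U$ converging to
arrows of $\cA|_Z$, and $j(a_i)=j(a_i')$ for all $i$, then $a_i=a_i'$
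for large $i$.
\end{itemize}
It holds, for instance, when $j$ is injective.

\begin{proposition}
\label{prop:glue}
If $(*)$ holds then $\cK$ is a Lie groupoid, and $B\cK$ is weakly
equivalent to the homotopy pushout of
$B\cA\leftarrow B(\cA|_U)\to B\cB$.
\end{proposition}
\begin{proof}
The map $\cB\to\cK$ is an open embedding, and $\cA\to\cK$ is open
because $j$ is. Condition $(*)$ for sequences with the same limit says
that $\cA\to\cK$ is locally injective near $\cA|_Z$. For sequences with
different limits it says that distinct arrows over $Z$ have disjoint
neighbourhoods in $\cK$. Other pairs of arrows are separated in $\cB$ or
by their sources. So $\cK$ is a Hausdorff manifold and $\cA\to\cK$ is a
local diffeomorphism. Every composable pair comes from $\cA$ or from
$\cB$, so the structure maps are smooth.

Denote the manifolds of composable $k$-tuples by $\cA^{(k)}$ and so on.
The local diffeomorphism $\cA^{(k)}\to\cK^{(k)}$ is a homeomorphism
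between the closed subsets lying over $Z$. It therefore maps some open
neighbourhood $O$ of the first diffeomorphically to a neighbourhood of
the second. We get open covers
$$
\cA^{(k)}=O\cup(\cA|_U)^{(k)},\qquad \cK^{(k)}=O\cup\cB^{(k)},
$$
and in both the intersection is the part of $O$ over $U$. Both covers are
homotopy pushouts, so $\cK^{(k)}$ is the homotopy pushout of
$\cA^{(k)}\leftarrow(\cA|_U)^{(k)}\to\cB^{(k)}$. Fat realisation
preserves homotopy pushouts.
\end{proof}

\section{Bundles of groups over the plane}
Let $N$ be a countable group, $t$ an automorphism of $N$, and
$A\subset N$ a subgroup fixed pointwise by $t$. Let $G'$ be the quotient
of $\C\times N$ by
\begin{equation}
\label{eq:torus}
(w+1,x)\sim(w,t(x)).
\end{equation}
The map $[w,x]\mapsto e(w)$ makes $G'$ a locally trivial bundle of groups
over $\cstar$. We regard a bundle of groups as a groupoid whose source
and target maps agree. Since $t$ fixes $A$, there is an open embedding
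$\cstar\times A\to G'$ given by $(e(w),a)\mapsto[w,a]$.

\begin{definition}
The groupoid $G(N,t,A)$ is obtained by gluing $\C\times A$ to $G'$ along
$\cstar\times A$.
\end{definition}

So $G=G(N,t,A)$ is a Hausdorff Riemann surface, and the projection
$G\to\C$ is locally biholomorphic. The fibre over the origin is $A$ and
all the other fibres are isomorphic to $N$. The space $BG'$ is a bundle
over $\cstar$ with fibre $BN$, and is a model for $B(N\rtimes_t\Z)$.

\begin{proposition}
\label{prop:book}
The space $BG$ is the homotopy pushout of
$$
BA\leftarrow S^1\times BA\to BG'.
$$
Its fundamental group is the quotient $N_t$ of $N$ by the normal subgroup
generated by all $t(x)x^{-1}$.
\end{proposition}
\begin{proof}
The first statement is Proposition \ref{prop:glue}. By van Kampen's
theorem, $\pi_1(BG)$ is obtained from $N\rtimes_t\Z$ by killing the
generator of $\Z$, which gives $N_t$.
\end{proof}

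\section{The universal extension}

\subsection{Periodic monomial matrices}
For a countable group $J$, regard the wreath product $J\wr S_k$ as the
group of $k\times k$ monomial matrices with non-zero entries in $J$. Let
$F(J)$ be the group of infinite matrices, indexed by the non-negative
integers, of the form $\mathrm{diag}(g,g,\dots)$ with $g\in J\wr S_k$ for
some $k$. It is the union of the groups $J\wr S_k$, directed by
divisibility of $k$, and it contains $J$ as the scalar matrices.

That repetition of blocks makes homology rational is familiar from the
$K$-theory of Azumaya algebras \cite{Wei}. We need the following form of
this fact.

\begin{proposition}
\label{prop:acyclic}
If $J$ is rationally acyclic then $F(J)$ is acyclic.
\end{proposition}
\begin{proof}
Put $E=F(J)$. The group $J\wr S_k$ has the rationally acyclic normal
subgroup $J^k$ of finite index, so it is rationally acyclic. Hence so is
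$E$.

Fix a prime $p$. Define a homomorphism $m\colon E^p\to E$ by placing the
$i$th matrix in the rows and columns congruent to $i$ modulo $p$. Let
$\Delta\colon E\to E^p$ be the diagonal. The restriction of $m\Delta$ to
$J\wr S_k$ is conjugate to the inclusion by a permutation matrix in
$S_{pk}$. So $m\Delta$ induces the identity on homology. The restrictions
of $m$ to the $p$ factors are conjugate to one another by elements of
$S_p$, so they all induce the same endomorphism $\phi$ of $H_*(E,\Z)$.

Let $n\geq1$ and suppose that $H_i(E,\Z)=0$ for $0<i<n$. By the K\"unneth
formula $H_n(E^p,\Z)$ is the sum of $p$ copies of $H_n(E,\Z)$, and
therefore $p\phi=(m\Delta)_*=1$ on $H_n(E,\Z)$. As $p$ was arbitrary,
$H_n(E,\Z)$ is a rational vector space. Since $E$ is rationally acyclic
it is zero.
\end{proof}

\subsection{The groups}
Let
$$
J=\mu\times\mu\times(\Q\rtimes\{\pm1\}).
$$
This group is rationally acyclic, because the only reduced rational
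homology of $\Q$ is in degree one, where $-1$ acts by $-1$. From now on
$\mu\subset J$ means the first factor. Define an automorphism $\tau$ of
$J$, and elements $\hat q\in J$ for $q\in\Q$, by
$$
\tau(\zeta,\xi,\gamma)=(\zeta\xi,\xi,\gamma),\qquad \hat q=(1,e(q),q).
$$
Then $q\mapsto\hat q$ is a homomorphism and $\tau(\hat q)=e(q)\hat q$.

Put
$$
E=F(J),\qquad N=E/\mu,\qquad K=F(\mu)/\mu,
$$
where $\mu$ is embedded as central scalar matrices. Let $\sigma\in E$ be
the permutation matrix which exchanges $2i$ and $2i+1$ for all $i$. Let
$t$ be the automorphism of $E$ which applies $\tau$ to every non-zero
entry and then conjugates by $\sigma$. It fixes $\mu$, and so acts on
$N$.

For $g\in F(\mu)$ let $g^{(2)}\in E$ be the matrix with one copy of $g$
in the even rows and columns and another in the odd ones. It commutes
with $\sigma$ and with the scalar matrices $\hat q$, and
\begin{equation}
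\label{eq:comm}
t(\hat q\,g^{(2)})=e(q)\,\hat q\,g^{(2)}.
\end{equation}
The map $(q,g)\mapsto\hat q\,g^{(2)}$ induces a homomorphism
$\Q\times K\to N$. It is injective, since $q$ can be read off from the
third component of any non-zero entry. We call its image $A$. By
\eqref{eq:comm}, $A$ is fixed by $t$. For the rest of this section and
the next we set
$$
G=G(N,t,A).
$$

\subsection{The central extension}
Let $\hat N=(\cstar\times E)/\mu$ be the central extension of $N$ by
$\cstar$ induced from $E$. It is a complex Lie group of dimension one,
and $t$ acts on it fixing $\cstar$. Let $\hat A\subset\hat N$ be the
preimage of $A$, and let $q\colon\hat A\to\Q$ be the projection. Equation
\eqref{eq:comm} says that $t(x)=e(q(x))x$ for $x\in\hat A$.

Let $\hat G'$ be the quotient of $\C\times\hat N$ by the relation
\eqref{eq:torus}. Although $t$ does not fix $\hat A$, the formula
\begin{equation}
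\label{eq:zq}
(e(w),x)\mapsto[\,w,\ e(-q(x)w)\,x\,]
\end{equation}
is unchanged when $w$ is replaced by $w+1$. It defines a holomorphic open
embedding of bundles of groups $\cstar\times\hat A\to\hat G'$. Let
$\hat G$ be the result of gluing $\C\times\hat A$ to $\hat G'$ by this
embedding. Then $\hat G\to G$ is a holomorphic central extension by
$\cstar$.

In the coordinate $z=e(w)$ the gluing function is $z^{-q}$. For integers
$q$ this is the transition function which underlies the cup product gerbe
of \cite{Bry}. For other $q$ it is many-valued, and the ambiguity is
absorbed by the monodromy $t$.

\section{Classifying theory for bundle gerbes}

\begin{theorem}
\label{th:main}
For every manifold $M$, taking the lifting bundle gerbe for the extension
$\hat G\to G$ is a bijection from the concordance classes of principal
$G$ bundles on $M$ to the stable isomorphism classes of bundle gerbes
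on $M$.
\end{theorem}

By Theorem \ref{th:hae}, equation \eqref{eq:natural} and the
classification in \cite{MurSte}, it suffices to prove that the class
$u=d(\hat G)$ defines a weak homotopy equivalence
$$
u\colon BG\to K(\Z,3).
$$
We do this in three steps.

\begin{proposition}
\label{prop:pi1}
The space $BG$ is simply connected.
\end{proposition}
\begin{proof}
By Proposition \ref{prop:book} it is enough to show that $E_t$ is
trivial. On permutation matrices $t$ is conjugation by $\sigma$. Let
$k\geq6$ be even. The element $\sigma$ is not central in $S_k$, so the
map $S_k\to E_t$ has non-trivial kernel and kills the alternating group.

The quotient of $J\wr S_k$ by the normal closure of the alternating group
is abelian. Indeed, the $k$ commuting copies of $J$ become identified in
it, and it is generated by the first copy and a transposition which
commutes with that copy. So $E_t$ is abelian. But $E$ is perfect by
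Proposition \ref{prop:acyclic}.
\end{proof}

Regard $K\subset A$ as a subgroup of the fibre of $G$ over the origin.

\begin{proposition}
\label{prop:homology}
The map $u$ is a mod $p$ equivalence. The space $BG$ has the rational
homology of $S^3$, and $BG'$ has that of $S^1$.
\end{proposition}
\begin{proof}
The central extensions $F(\mu)\to K$ and $E\to N$ are classified by maps
$BK\to K(\mu,2)$ and $BN\to K(\mu,2)$. The homotopy fibres $BF(\mu)$ and
$BE$ are acyclic by Proposition \ref{prop:acyclic}, so both maps are
isomorphisms on integral homology. The first extension is the restriction
of the second. Hence $K\to N$ is an isomorphism on homology, and both
groups are rationally acyclic. Comparing Wang sequences, we see that
$S^1\times BK\to BG'$ is an isomorphism on homology. This proves the
statement about $BG'$.

Now $BK$ is the homotopy pushout of
$BK\leftarrow S^1\times BK\to S^1\times BK$, and this diagram maps to the
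one in Proposition \ref{prop:book}. The map on the right-hand terms is a
homology isomorphism, so
$$
H_i(BG,BK;\Z)\simeq H_{i-2}(BA,BK;\Z).
$$
Since $A=\Q\times K$ and $K$ is rationally acyclic, the K\"unneth formula
shows that this group is $\Q$ for $i=3$ and zero otherwise. Therefore
$BG$ has the rational homology of $S^3$, and $BK\to BG$ is a mod $p$
equivalence.

Finally, the restriction of $\hat G$ to $K$ is induced from $F(\mu)$. So
the restriction of $u$ to $BK$ is the composite of $BK\to K(\mu,2)$ with
\eqref{eq:bock}, which is a mod $p$ equivalence.
\end{proof}

\begin{proposition}
\label{prop:rational}
The image of $u$ in $H^3(BG,\Q)$ is not zero.
\end{proposition}
\begin{proof}
If it were zero we would have $u=\beta v$ for some $v\in H^2(BG,\mu)$.
The extension $\hat G'$ is induced from an extension by $\mu$, whose
class $v'\in H^2(BG',\mu)$ is that of
$$
E\rtimes_t\Z\to N\rtimes_t\Z.
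$$
So $\beta v=\beta v'$ on $BG'$. As $H^2(BG',\Q)=0$, the Bockstein is
injective there, and $v$ restricts to $v'$.

Let $C\subset A$ be the infinite cyclic group generated by $1/2\in\Q$,
and consider the torus $S^1\times BC\to BG'$. By \eqref{eq:comm}, lifts
to $E\rtimes_t\Z$ of the two generators of its fundamental group have
commutator $e(1/2)=-1$. Hence $v'$ is not zero on this torus. On the
other hand the map from the torus to $BG$ factors through $\C\times BC$,
which has the homotopy type of a circle. So $v$ is zero on the torus, a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Both $BG$ and $K(\Z,3)$ have the rational homology of $S^3$, so $u$ is a
rational equivalence by Proposition \ref{prop:rational}. It is a mod $p$
equivalence by Proposition \ref{prop:homology}, and both spaces are
simply connected by Proposition \ref{prop:pi1}. So $u$ is a weak homotopy
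equivalence.
\end{proof}

Since $G$ is \'etale, the submersion $Y\to M$ of each of these lifting
bundle gerbes is a local diffeomorphism. The theorem applies in
particular to the basic gerbe of a compact, simple, simply connected Lie
group, which by \cite{Rob} is not a lifting bundle gerbe for any
finite-dimensional Lie group.

\begin{note}
No action of a Lie group $H$ on a manifold $X$ can take the place of $G$.
Suppose that the Borel construction were a $K(\Z,3)$. As it is simply
connected, we may replace $H$ by its identity component and $X$ by one of
its components. Up to homotopy $X$ is then a principal $H$ bundle over
$K(\Z,3)$, so $H^*(X,\F_2)$ is finite in each degree and hence finite.
The spectral sequence of the Borel construction makes
$H^*(K(\Z,3),\F_2)$ a finite module over $H^*(BH,\F_2)$, which is a
finitely generated algebra \cite{Qui}. But $H^*(K(\Z,3),\F_2)$ is a
polynomial algebra on infinitely many generators \cite{Ser}.
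\end{note}

\begin{note}
Theorem \ref{th:main} concerns bundle gerbes without curving, and no
finite-dimensional groupoid can carry a universal curving. The
three-curvature would locally be pulled back from the manifold of
objects, and so would have bounded rank. We have not determined whether
an \'etale groupoid of real dimension one could replace $G$.
\end{note}

\section{Other classifying spaces}
A map of connected spaces is {\em acyclic} if it is an isomorphism on
homology for every local coefficient system on the target. Such a map is
surjective on fundamental groups, with perfect kernel. It is determined,
up to weak equivalence under its source, by that kernel \cite{HauHus}. We
use the Kan--Thurston theorem in the following form, which is contained
in Theorem A of \cite{Lea}.

\begin{theorem}[\cite{KanThu, BDH, Lea}]
\label{th:kt}
Let $X_0\subset X$ be connected countable simplicial complexes. There are
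countable groups $\Pi\subset A$, and acyclic maps $B\Pi\to X_0$ and
$BA\to X$ which commute up to homotopy with the inclusions.
\end{theorem}

We also use two facts about countable groups.
\begin{enumerate}
\item Every countable group embeds in a non-trivial countable group which
is simple and acyclic. It embeds in a countable algebraically closed
group, and these are simple \cite{Neu} and acyclic \cite{BDH}.
\item Every countable perfect group $P$ is a quotient of a countable
acyclic group \cite{Hel}. The free group on the set $P$ has an
endomorphism over $P$ with image in its commutator subgroup, and the
direct limit of the iterates is acyclic.
\end{enumerate}

\begin{proposition}
\label{prop:plus}
Let $A$ be a countable group and $P$ a perfect normal subgroup. There is
a countable group $N\supset A$, with an automorphism $t$ fixing $A$, such
that $BA\to BG(N,t,A)$ is acyclic with kernel $P$ on fundamental groups.
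\end{proposition}
\begin{proof}
Choose a countable acyclic group $U$ and a surjection
$\phi\colon U\to P$. Multiplying $U$ by a non-trivial acyclic group, we
may assume that $\phi$ is not injective. Choose two countable simple
acyclic groups $S$ and $S'$ containing $U$. Embed $U$ in $A\times S$ by
$x\mapsto(\phi(x),x)$ and put
$$
N=(A\times S)*_U S'.
$$
Let $t$ be conjugation by a non-trivial element of $S$. It fixes $A$.

The group $S$ is simple and non-abelian, so it dies in $N_t$. The simple
group $S'$ meets $S$ in $\ker\phi\neq1$, so it dies too. Then $P$ dies,
because $\phi(x)=(\phi(x),x)(1,x)^{-1}$. Conversely there is a
$t$-invariant homomorphism $N\to A/P$ which extends the projection on $A$
and kills $S$ and $S'$. So $N_t=A/P$.

Take coefficients in any $A/P$ module. The groups $S$, $S'$ and $U$ are
acyclic and act trivially. Hence $A\to A\times S$ is an isomorphism on
homology, and by the Mayer--Vietoris sequence so is $A\times S\to N$. By
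the Wang sequence the same holds for $S^1\times BA\to BG'$. Proposition
\ref{prop:book} now shows that it holds for $BA\to BG(N,t,A)$.
\end{proof}

\begin{theorem}
\label{th:all}
Every connected countable CW complex is weakly equivalent to the
classifying space of a two-dimensional \'etale Lie groupoid of the form
$G(N,t,A)$.
\end{theorem}
\begin{proof}
Replace the complex by a countable simplicial complex $X$. Take an
acyclic map $BA\to X$ from Theorem \ref{th:kt}, and apply Proposition
\ref{prop:plus} to its kernel on fundamental groups.
\end{proof}

\section{Higher gerbes}
Equivalence classes of $(n-2)$-gerbes on a Lie groupoid $\cK$ form the
group $H^{n-1}(\cK,\underline{\cstar})$. For a manifold this is
$H^n(M,\Z)$, which Gajer \cite{Gaj} describes by principal
$B^{n-2}\cstar$ bundles. A gerbe on $\cK$ induces one on the base of any
principal $\cK$ bundle, by pull-back along $s$.

\begin{theorem}
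\label{th:higher}
For every $n\geq3$ there is a Lie groupoid $\cK$ of dimension thirteen
and a class $c\in H^{n-1}(\cK,\underline{\cstar})$ whose image in
$H^n(B\cK,\Z)$ defines a weak equivalence $B\cK\to K(\Z,n)$. Hence, for
every manifold $M$, pulling back $c$ is a bijection from concordance
classes of principal $\cK$ bundles to equivalence classes of
$(n-2)$-gerbes on $M$.
\end{theorem}

This does not follow from Theorem \ref{th:all}. In fact Bott's vanishing
argument \cite{Bot} gives the following.

\begin{proposition}
If $n$ is even, the groupoid in Theorem \ref{th:higher} cannot be
replaced by an \'etale groupoid of any finite dimension.
\end{proposition}
\begin{proof}
For an \'etale groupoid $\cK$ of dimension $k$, the ring $H^*(B\cK,\C)$
is the hypercohomology of the de Rham complex
$\Omega^0\to\dots\to\Omega^k$ on the nerve. By \eqref{eq:exp} the image
$h$ of $c$ vanishes in $H^n(\cK,\Omega^0)$. So $h$ comes from the
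subcomplex of forms of positive degree, and $h^{k+1}=0$ in complex
cohomology. For even $n$ no power of the fundamental class of $K(\Z,n)$
vanishes.
\end{proof}

We therefore bring in a torus. The plan is to find a Lie group whose
classifying space is rationally $K(\Z,n)$, and then to correct the
torsion by gluing on a groupoid from Proposition \ref{prop:plus}.

\subsection{A rational model}
Let $\Lambda=\Z^5$ and $\Gamma=GL_5(\Z)=SL_5(\Z)\times\{\pm1\}$. Call a
$\Gamma$ module {\em algebraic} if it is the restriction of a
finite-dimensional algebraic representation of $GL_5$ over $\Q$.
Algebraic modules are semisimple. There are countably many irreducible
ones, and these are absolutely irreducible.

Li and Sun \cite{LiSun} prove that $H^i(SL_r(\Z),W)=0$ for $i\leq r-2$
when $W$ is a non-trivial irreducible algebraic representation of $SL_r$.
The group $SL_5(\Z)$ is perfect and has finite Schur multiplier
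\cite{Mil}. It follows that
\begin{equation}
\label{eq:vanish}
H_1(\Gamma,W)=H_2(\Gamma,W)=0\quad\hbox{for every algebraic module $W$.}
\end{equation}
We remove the higher homology by a version with coefficients of Dror's
acyclic tower \cite{Dro}.

\begin{proposition}
\label{prop:dror}
There is a connected countable CW complex $X$ and a surjection
$\pi_1(X)\to\Gamma$ such that $H_i(X,W)=0$ for all $i>0$ and all
algebraic $W$.
\end{proposition}
\begin{proof}
We construct spaces $X_k$, for $k\geq2$, with fundamental group $\Gamma$
and with $H_i(X_k,W)=0$ for $0<i\leq k$ and all algebraic $W$. By
\eqref{eq:vanish} we can take $X_2=B\Gamma$.

Let $k\geq3$ and suppose that $X_{k-1}$ is given. For each irreducible
algebraic $W$ put $Q_W=H_k(X_{k-1},W^*)\otimes W$. The identity map of
$H_k(X_{k-1},W^*)$ corresponds to a class in $H^k(X_{k-1},Q_W)$. Together
these classes define $\kappa\in H^k(X_{k-1},Q)$, where $Q=\prod_WQ_W$.
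Let $X_k\to X_{k-1}$ be the fibration with fibre $K(Q,k-1)$ and twisted
Postnikov invariant $\kappa$.

In degrees at most $k$, the only reduced rational homology of the fibre
is $Q$ in degree $k-1$. So homology in degrees below $k-1$ is unchanged,
and for irreducible $W$ the Serre spectral sequence gives an exact
sequence
\begin{multline*}
H_1(\Gamma,Q\otimes W^*)\to H_k(X_k,W^*)\to H_k(X_{k-1},W^*)\\
\overset{\cap\kappa}{\longrightarrow}H_0(\Gamma,Q\otimes W^*)
\to H_{k-1}(X_k,W^*)\to0.
\end{multline*}
As $\Gamma$ is finitely presented, $H_0(\Gamma,-)$ and $H_1(\Gamma,-)$
commute with products. Hence the first term vanishes by
\eqref{eq:vanish}, and cap product with $\kappa$ is an isomorphism by
Schur's lemma. So $X_k$ has the required property.

The maps in this tower become arbitrarily highly connected. A CW model of
its homotopy limit therefore has all the properties we want except
countability. Start with a finite connected subcomplex which carries
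generators of $\Gamma$. Enlarge it to a countable connected subcomplex in
which all its homology classes of positive degree, with coefficients in
the irreducible algebraic modules, bound. Repeat this, and let $X$ be the
union.
\end{proof}

Let $\ft=\Lambda\otimes\R$ and $T=\ft/\Lambda$. Let $L$ be the torsion
subgroup of $T$, with the discrete topology.

\begin{proposition}
\label{prop:model}
There is a countable group $D$ acting on $T$, and a class
$h\in H^n(B(T\rtimes D),\Z)$, with the following properties.
\begin{enumerate}
\item The map $h\colon B(T\rtimes D)\to K(\Z,n)$ is a rational
equivalence.
\item The image of $h$ in $H^n(T\rtimes D,\underline{\C})$ is zero.
\item The discrete group $L\rtimes D$ is rationally acyclic, and
$B(L\rtimes D)\to B(T\rtimes D)$ is a mod $p$ equivalence.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $X$ be as in Proposition \ref{prop:dror}. Let $X'\to X$ be the bundle
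with fibre $K(\Lambda^*,n-2)$ associated to the action of $\Gamma$ on
$\Lambda^*$, and let $a\in H^{n-2}(X',\Lambda^*)$ be its tautological
class. By Theorem \ref{th:kt} choose an acyclic map $BD\to X'$. The group
$D$ acts on $T$ through $\Gamma$.

The projection $T\rtimes\Gamma\to T$ is a smooth crossed homomorphism.
Its coboundary for the sequence
$\Lambda\to\underline{\ft}\to\underline T$ is a class
$x\in H^2(B(T\rtimes\Gamma),\Lambda)$. This class restricts to the
tautological class of $BT$, and its image with coefficients in
$\underline{\ft}$ is zero. Pull $x$ and $a$ back to $B(T\rtimes D)$ and
let $h$ be their cup product, formed using the pairing of $\Lambda$ with
$\Lambda^*$. Then (2) holds.

The space $B(T\rtimes D)$ has the homology of the bundle over $X$ with
fibre $BT\times K(\Lambda^*,n-2)$. Put $V=\Lambda\otimes\Q$. The rational
cohomology of this fibre is the free graded commutative algebra on $V^*$
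in degree $2$ and $V$ in degree $n-2$, and in each degree it is an
algebraic module. By Proposition \ref{prop:dror}, restriction to the
fibre identifies $H^*(B(T\rtimes D),\Q)$ with the $\Gamma$-invariants of
this algebra.

If $n$ is even the algebra is the sum of the modules
$\mathrm{Sym}^iV^*\otimes\mathrm{Sym}^jV$. The symmetric powers are
irreducible and pairwise non-isomorphic, so the powers of $h$ form a
basis of the invariants. If $n$ is odd the algebra is the sum of the
modules $\mathrm{Sym}^iV^*\otimes\bigwedge^jV$. The invariants of
$SL_5(\Z)$ are then spanned by $1$, $h$ and $\bigwedge^5V$, and the last
of these is not fixed by $-1$. In both cases we obtain (1).

The same computation with $i=0$ shows that $D$ is rationally acyclic. As
$L$ is a torsion abelian group, $L\rtimes D$ is rationally acyclic too.
The map $BL\to BT$ is a mod $p$ equivalence by \eqref{eq:bock}, and
comparing the two fibrations over $BD$ completes the proof of (3).
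\end{proof}

\begin{note}
For $n=4$, the case of bundle $2$-gerbes, one can replace $T\rtimes D$ by
$O(2)$ and $h$ by the first Pontryagin class. No arithmetic input is then
needed, and the groupoid below has dimension five.
\end{note}

\subsection{Correcting the torsion}
By part (3) of Proposition \ref{prop:model}, the restriction of $h$ to
$B(L\rtimes D)$ is the Bockstein of a class
$$
v\colon B(L\rtimes D)\to K(\mu,n-1).
$$
Represent $v$ by an inclusion of countable simplicial complexes and apply
Theorem \ref{th:kt}. We obtain countable groups $\Pi\subset A$ and
compatible acyclic maps $B\Pi\to B(L\rtimes D)$ and $BA\to K(\mu,n-1)$.
The second target is simply connected, so $A$ is perfect. Proposition
\ref{prop:plus} with $P=A$ gives a groupoid $G_n=G(N,t,A)$ and a weak
equivalence $BG_n\simeq K(\mu,n-1)$ under $BA$.

Choose a countable simple acyclic group $S\supset\Pi$ and put
$$
H=(T\rtimes D)\times S.
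$$
The surjection $\Pi\to L\rtimes D$ and the inclusion $\Pi\to S$ define an
injective homomorphism $\iota\colon\Pi\to H$. The group $H$, and hence
$\Pi$, acts linearly on $\ft$ through $D$.

We now join $H$ to $G_n$ along $\Pi$. The manifold of objects will be
$\C\times\R\times\ft$, with coordinates $(z,\epsilon,y)$. Choose a smooth
function $\psi$ on $\R$ which is zero for $\epsilon\leq0$ and positive
for $\epsilon>0$. Let $\cA$ be the transformation groupoid of the action
of $\ft\rtimes\Pi$ given by
$$
(\xi,g)\cdot(z,\epsilon,y)=(z,\epsilon,gy+\psi(\epsilon)\xi).
$$
It has dimension thirteen. We modify it over two invariant open sets.

Over $\epsilon<0$ let $\cB$ be the transformation groupoid of $H$, acting
linearly on $y$. Define $j\colon\cA\to\cB$ there by
\begin{equation}
\label{eq:period}
(\xi,g)\mapsto\exp(\epsilon\xi)\,\iota(g),
\end{equation}
where $\exp\colon\ft\to T$ is the quotient map. This is a functor and a
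local diffeomorphism.

Over $\epsilon>0$ an arrow of $\cA$ is determined by $g$ and by its
source and target. So there $\cA$ is the product of the bundle of groups
$\C\times\Pi$, the interval, and the pair groupoid $\ft\times\ft$. Over
$\epsilon>1$ we let
$$
\cB=G_n\times(1,\infty)\times(\ft\times\ft),
$$
and we let $j$ be the open embedding induced by $\C\times\Pi\subset G_n$.

Condition $(*)$ is clear at $\epsilon=1$. To check it at $\epsilon=0$,
suppose that
$\exp(\epsilon_i\xi_i)\iota(g)=\exp(\epsilon_i\xi_i')\iota(g')$, where
$\epsilon_i<0$ tends to zero and $\xi_i$, $\xi_i'$ are bounded. Passing
to the limit gives $\iota(g)=\iota(g')$, so $g=g'$. Then
$\epsilon_i(\xi_i-\xi_i')$ lies in $\Lambda$ and tends to zero, so
$\xi_i=\xi_i'$ for large $i$.

Let $\cK$ be the Lie groupoid given by Proposition \ref{prop:glue}. The
restriction of $\cA$ to any interval of values of $\epsilon$ has
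classifying space $B\Pi$. Hence $B\cK$ is the homotopy pushout of
\begin{equation}
\label{eq:pushout}
BH\leftarrow B\Pi\to BG_n.
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:higher}]
The class $h$ on $BH$ and the Bockstein of the fundamental class of
$BG_n\simeq K(\mu,n-1)$ agree on $B\Pi$. So they are the restrictions of
a class $u\in H^n(B\cK,\Z)$.

In \eqref{eq:pushout} the left-hand map is a mod $p$ equivalence, by
Proposition \ref{prop:model} and because $S$ is acyclic. Hence
$BG_n\to B\cK$ is a mod $p$ equivalence, and by \eqref{eq:bock} so is
$u$. The spaces $B\Pi$ and $BG_n$ are rationally acyclic. Hence
$BH\to B\cK$ is a rational equivalence, and by Proposition
\ref{prop:model} so is $u$.

The fundamental group of $B\cK$ is the quotient of $D\times S$ by the
normal closure of the image of $\Pi$. This image contains an element with
non-trivial component in $S$. Taking commutators with elements of $S$
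shows that the normal closure contains the simple group $S$. As $\Pi$
maps onto $D$, the quotient is trivial. So $u\colon B\cK\to K(\Z,n)$ is a
weak equivalence.

By \eqref{eq:exp} it remains to show that $u$ vanishes in
$H^n(\cK,\underline{\C})$. This group is computed by the complex of
smooth functions on the nerve. The function $\epsilon$ is constant along
arrows, so multiplication by a function of $\epsilon$ commutes with the
coboundary. Using a partition of unity on $\R$, it therefore suffices to
prove the vanishing over $\epsilon>0$ and over $\epsilon<1$ separately.

By Proposition \ref{prop:glue}, the part of $\cK$ over $\epsilon>0$ has
classifying space $BG_n$, on which $u$ already vanishes in complex
cohomology. The part over $\epsilon<1$ has the same classifying space as
the part over $\epsilon<0$, namely $BH$. Formula \eqref{eq:period} makes
sense for every $\epsilon$, so the projection to $H$ extends from
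$\epsilon<0$ to a smooth functor $\rho$ defined over $\epsilon<1$. There
we have $u=\rho^*h$, and the vanishing follows from part (2) of
Proposition \ref{prop:model}.

So $u$ is the image of a class $c\in H^{n-1}(\cK,\underline{\cstar})$.
The last statement of the theorem follows from Theorem \ref{th:hae}.
\end{proof}

\end{document}
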